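\documentclass[10pt, oneside]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true, urlcolor=black, citecolor=black, linkcolor=black]{hyperref}
\setlist[enumerate, 1]{label=\upshape (\arabic*)}
\setlist{leftmargin=2.5em}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}

\newcommand*{\maps}{\colon}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\dH}{d_{\mathrm H}}
\newcommand*{\CC}{\mathsf{C}}
\newcommand*{\Homeo}{\operatorname{Homeo}}

\title[Indecomposable Chainable Continua with Two Orbits]{Indecomposable Chainable Continua with Two Orbits: Generic sweeps and examples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
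Bing showed that the pseudo-arc is the only homogeneous chainable continuum. One step away from homogeneity lie the continua with exactly two orbits under their homeomorphism groups, and the chainable examples found so far are all decomposable.

In this paper, we construct infinitely many indecomposable ones, and we do the same for every larger finite or countable number of orbits. The examples come from a Fra\"iss\'e-type theory of continua equipped with a path of subcontinua. In the simplest of them, one composant is a line of pseudo-arcs which grow to fill the whole continuum, while all the remaining composants together form a single orbit.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The study of symmetry in plane continua goes back to Knaster and Kuratowski, who asked in 1920 whether the circle is the only nondegenerate homogeneous one. Bing \cite{Bing48} answered them with the pseudo-arc, and later proved that no other chainable continuum is homogeneous \cite{Bing59}. Bing and Jones \cite{BingJones} added the circle of pseudo-arcs, and Hoehn and Oversteegen \cite{HO} showed that these three spaces complete the list. A finer measure of the symmetry of a continuum is its number of \emph{orbits}, by which we mean orbits under its homeomorphism group. A continuum with exactly $\kappa$ orbits is called \emph{$\frac1\kappa$-homogeneous}.

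Already for two orbits the picture is far from complete. The known chainable examples are the arc, the arc of pseudo-arcs, and the quotient of the latter in which both end fibres are shrunk to points. Bobok, Pyrih and Vejnar \cite{BPV} proved that the first and the last are the only ones with a finite non-empty set of end points. All three are decomposable. In the circle-like setting, Neumann-Lara, Pellicer-Covarrubias and Puga \cite[Question~4.10]{NPP} asked for an indecomposable example, and such examples were found by Pyrih and Vejnar \cite{PV} and by Boro\'nski \cite{Bor13}. Indecomposable circle-like continua with any larger finite number of orbits were then obtained in \cite{JMP} and \cite{Bor15}, with countably many orbits in \cite{Bor15}, and in the non-metrisable setting in \cite{BGK}. These constructions are modelled on solenoids, whose rotations carry one composant to another, and they do not produce chainable continua.

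This leaves two problems which, to our knowledge, have remained open.
\begin{enumerate}
\item Is there an indecomposable chainable continuum with exactly two orbits?
\item Which other countable cardinals occur as the number of orbits of an indecomposable chainable continuum?
\end{enumerate}
We settle both. As chainable continua are planar, the examples also lie in the plane.

\begin{thm}\label{Main}
For every cardinal $\kappa$ with $2\leq\kappa\leq\aleph_0$, there are infinitely many pairwise non-homeomorphic indecomposable chainable continua with exactly $\kappa$ orbits.
\end{thm}

The simplest example $X$ is easy to describe. One of its composants is a disjoint union of pseudo-arcs $F_t$, for $0<t<1$, which vary continuously with $t$ and converge to $X$ itself as $t$ tends to $0$ or $1$. This composant is one orbit. Every nondegenerate subcontinuum outside it is a pseudo-arc, and the uncountably many remaining composants make up the other orbit. The convergence of $F_t$ to $X$ is the key feature, as it lets us treat the whole family as a single compact path in the hyperspace of $X$. We call such paths sweeps.

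Our approach to homogeneity is Fra\"iss\'e-theoretic. Irwin and Solecki \cite{IS} characterised the pseudo-arc by an approximate lifting property for maps onto arcs, and Barto\v{s} and Kubi\'s \cite{BK} developed this into a theory that works directly with continuous maps, in which amalgamation comes from the mountain climbing theorem. What we need is a version with a parameter. It rests on the fact that two solutions of the same mountain climbing problem must cross, so that solutions for neighbouring parameters can be strung together. We also use two classical ideas of Bing, namely that folds rule out decompositions and that end points can be matched by a back-and-forth argument \cite{Bing48,Bing51a}. Our extension theorem is an analogue of the results of Lehner \cite{Lehner} for the pseudo-arc and of Bing--Jones \cite{BingJones} and Lewis \cite{Lewis} for curves of pseudo-arcs, although it does not rely on them.

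In \S\ref{s.Preliminaries}, we collect the classical facts that we need. In \S\ref{s.Sweeps}, we introduce sweeps, prove amalgamation (Proposition~\ref{Amalgamation}) and deduce that generic sweeps exist. These are analysed in \S\ref{s.Generic}, whose main results are Theorem~\ref{Structure}, describing all the subcontinua, and Theorem~\ref{Extension}, supplying the homeomorphisms. In \S\ref{s.Examples}, we count orbits and prove Theorem~\ref{Main}. Some remaining questions are discussed in \S\ref{s.Concluding}.

\section{Preliminaries: Continua, chains, and mountain climbing}\label{s.Preliminaries}

\subsection{Continua and chains}
A \emph{continuum} is a non-empty compact connected metric space, and a \emph{map} is a continuous function. We let $I=[0,1]$, give $I^2$ the maximum metric, and allow compact intervals to be degenerate. We write $\varphi[A]$ for the image of a set $A$ and $N_\eta(A)$ for its open $\eta$-neighbourhood. The subcontinua of $X$ form a compact space $\CC(X)$ under the Hausdorff metric $\dH$. Every other metric is denoted by $d$, including the uniform distance between maps.

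A continuum is \emph{decomposable} if it is the union of two proper subcontinua, \emph{indecomposable} otherwise, and \emph{hereditarily indecomposable} if all its subcontinua are indecomposable. The \emph{composant} of a point is the union of all proper subcontinua containing it. A nondegenerate indecomposable continuum has uncountably many composants \cite[Chapter~XI]{Nadler}. In any continuum, each proper subcontinuum lies in a strictly larger proper subcontinuum \cite[Chapter~V]{Nadler}.

A \emph{$\lambda$-map} is a map whose point preimages have diameter less than $\lambda$. By compactness, for every $\lambda$-map $\mu\maps X\to I$ there is $\delta>0$ such that
\begin{equation}\label{Fine}
|\mu(z)-\mu(z')|\leq\delta\qquad\Rightarrow\qquad d(z,z')<\lambda.
\end{equation}
In particular, all maps sufficiently close to $\mu$ are $\lambda$-maps. A continuum is \emph{chainable} if it has a $\lambda$-map onto $I$ for every $\lambda>0$. A point $x$ of a chainable continuum is an \emph{end point} if any two subcontinua containing $x$ are comparable under inclusion.

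\begin{thm}\label{Classical}
Let $X$ be a chainable continuum.
\begin{enumerate}
\item\label{cl.sub} Nondegenerate subcontinua and nondegenerate monotone images of $X$ are chainable, and the intersection of two subcontinua of $X$ is connected.
\item\label{cl.pseudo} If $X$ is hereditarily indecomposable then it is homeomorphic to the pseudo-arc, and hence homogeneous.
\item\label{cl.end} If $x$ is an end point of $X$ then, for every $\lambda>0$, there is a $\lambda$-map $\mu$ from $X$ onto $I$ with $\mu^{-1}(0)=\{x\}$.
\end{enumerate}
\end{thm}

For \ref{cl.sub} see \cite[Chapter~XII]{Nadler}, and for \ref{cl.pseudo} see \cite{Bing48,Bing51a}. Regarding \ref{cl.end}, Bing \cite{Bing51b} showed that $X$ has arbitrarily fine chain covers in which only the first link contains $x$. Mapping to the nerve gives a $\lambda$-map $\mu$ onto $I$ with $\mu(x)=0$, which we then replace by $\max\{\mu,c\,d(x,\cdot)\}$ for a small $c>0$.

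\begin{lemma}\label{Factor}
Let $\varphi\maps X\to I$ be a map on a continuum and let $\gamma>0$. If $\lambda$ is small enough then, for every $\lambda$-map $\mu$ from $X$ onto $I$, there is a map $g\maps I\to I$ with $d(g\mu,\varphi)<\gamma$. If $\mu$ and $\varphi$ vanish at a common point $x$, we can take $g(0)=0$.
\end{lemma}

\begin{proof}
Take $\lambda$ such that $d(z,z')<\lambda$ implies $|\varphi(z)-\varphi(z')|<\gamma$. Given $\mu$, take $n$ such that \eqref{Fine} holds with $\delta=1/n$. Pick $z_i\in\mu^{-1}(i/n)$, with $z_0=x$ if $x$ is given, and let $g$ linearly interpolate the values $g(i/n)=\varphi(z_i)$. If $\mu(z)\in[(i-1)/n,i/n]$ then both $\varphi(z_{i-1})$ and $\varphi(z_i)$ are within $\gamma$ of $\varphi(z)$, and hence so is $g\mu(z)$.
\end{proof}

\subsection{Spanning continua}
Given compact intervals $A,A'\subseteq I$, we say that a continuum $C\subseteq I^2$ \emph{spans} $A\times A'$ if its two coordinate projections are exactly $A$ and $A'$. Two continua spanning the same rectangle always meet, since one joins its left and right sides while the other joins its top and bottom.

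\begin{lemma}\label{Crossing}
Suppose that $C$ spans $A\times A'$ and that $A_1,A_1'\subseteq I$ are compact intervals with $\dH(A,A_1)<\delta$ and $\dH(A',A_1')<\delta$. Then $N_\delta(C)$ contains a continuum spanning $A_1\times A_1'$, and hence meets every such continuum.
\end{lemma}

\begin{proof}
Let $\delta'<\delta$ bound both distances and let $C_1=\{z\in A_1\times A_1':d(z,C)\leq\delta'\}$. The coordinatewise nearest point retraction $r$ onto $A_1\times A_1'$ moves points of $C$ by at most $\delta'$. So the compact set $C_1$ is the union of the convex sets $\{z\in A_1\times A_1':d(z,c)\leq\delta'\}$, for $c\in C$, each of which meets the connected set $r[C]\subseteq C_1$. Thus $C_1$ is a continuum. Every $a_1\in A_1$ is within $\delta'$ of the first coordinate of some $c\in C$, and replacing the first coordinate of $r(c)$ by $a_1$ gives a point of $C_1$. The same applies to $A_1'$.
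\end{proof}

Spanning continua are provided by the \emph{mountain climbing theorem} \cite{Homma}: if $\varphi,\psi\maps I\to I$ are piecewise linear, nowhere locally constant, and fix $0$ and $1$, then there are maps $u,v\maps I\to I$ fixing $0$ and $1$ with $\varphi u=\psi v$.

\begin{lemma}\label{Climbing}
Let $g\maps A\to I$ and $f\maps A'\to I$ be maps on compact subintervals of $I$ with $\dH(g[A],f[A'])<\eps$, attaining their minima at $a_0$ and $b_0$ respectively. Then there is a path in $\{(a,b)\in A\times A':|g(a)-f(b)|<\eps\}$ which starts at $(a_0,b_0)$ and whose image spans $A\times A'$.
\end{lemma}

\begin{proof}
Let $g[A]=[l,h]$ and $f[A']=[l',h']$. Take surjections $\alpha\maps I\to A$ and $\beta\maps I\to A'$ which start at $a_0$ and $b_0$ and end at points where $g$ and $f$ are maximal. We can write $g\alpha=l+(h-l)\varphi$ and $f\beta=l'+(h'-l')\psi$ for maps $\varphi,\psi\maps I\to I$ fixing $0$ and $1$. Mountain climbing, applied to piecewise linear approximations of $\varphi$ and $\psi$, gives $u$ and $v$ fixing $0$ and $1$ with $d(\varphi u,\psi v)$ as small as we like. Since
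\[
d(g\alpha u,f\beta v)\leq\max\{|l-l'|,|h-h'|\}+d(\varphi u,\psi v),
\]
the path $(\alpha u,\beta v)$ is as required.
\end{proof}

\section{Sweeps}\label{s.Sweeps}

From now until \S\ref{s.Examples}, we fix a non-empty open set $Y\subseteq(0,1)$ and let $B=I\setminus Y$. The components of $Y$ will be called \emph{lines}. The main case to keep in mind is $Y=(0,1)$.

\begin{dfn}
A \emph{sweep} of a continuum $X$ is a map $F\maps I\to\CC(X)$, written $t\mapsto F_t$, such that $F_t=X$ for all $t\in B$. An \emph{isomorphism} from $(X,F)$ to $(X',F')$ is a homeomorphism $h\maps X\to X'$ with $h[F_t]=F'_t$ for all $t\in I$.
\end{dfn}

For $A\subseteq I$ we let $F_A=\bigcup_{t\in A}F_t$, which is compact if $A$ is compact and connected if $A$ is connected. For a map $\varphi$ on $X$, we let $\varphi F$ denote the path $t\mapsto\varphi[F_t]$, which is a sweep of $\varphi[X]$. Such paths are compared by the uniform distance $d(F,G)=\max_t\dH(F_t,G_t)$. Note that $d(\varphi F,\psi F)\leq d(\varphi,\psi)$.

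\subsection{Tracings}
We first show that every sweep of $I$ is approximately the image of a very simple one. Given $m\geq1$, we call the intervals $I_i=[(i-1)/m,i/m]$, for $1\leq i\leq m$, the \emph{blocks}. Given also an open set $O$ with $B\subseteq O\subseteq I$, take a map $r\maps I\to[1/m,1]$ which equals $1$ on $B$ and $1/m$ outside $O$. Then
\[
\tag{Slider}V_t=[t-r(t),t+r(t)]\cap I
\]
defines a sweep of $I$, which we call an \emph{$(m,O)$-slider}.

\begin{dfn}
A map $u\maps I\to I$ is an \emph{$(m,\eta)$-tracing} of a sweep $U$ of $I$ if, for every $t\in I$ and every block $I_i$,
\[
\tag{Tracing}d(t,I_i)\leq1/m\qquad\Rightarrow\qquad\dH(u[I_i],U_t)<\eta.
\]
\end{dfn}

\begin{obs}\label{TracingsExist}
Let $m$ be so large that $\dH(U_s,U_t)<\eta$ whenever $|s-t|\leq2/m$. Then any map $u$ with $u[I_i]=U_{I_i}$, for all $i$, is an $(m,\eta)$-tracing of $U$. Such maps exist, with arbitrarily prescribed values $u(i/m)\in U_{i/m}$.
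\end{obs}

\begin{lemma}\label{Sliders}
If $u$ is an $(m,\eta)$-tracing of $U$ and $O$ is a small enough open neighbourhood of $B$, then $d(uV,U)<\eta$ for every $(m,O)$-slider $V$.
\end{lemma}

\begin{proof}
Suppose that $\dH(U_t,I)<\eta$ for all $t\in O$, and take any $t\in I$. As $V_t$ contains a block containing $t$, we have $U_t\subseteq N_\eta(u[V_t])$. If $t\in O$ then $u[V_t]\subseteq I\subseteq N_\eta(U_t)$. Otherwise $V_t$ is covered by blocks at distance at most $1/m$ from $t$, so again $u[V_t]\subseteq N_\eta(U_t)$.
\end{proof}

\subsection{Amalgamation}
The next result is our parametrised form of mountain climbing. Note that the continua $C_t$ are not assumed to depend continuously on $t$.

\begin{prp}\label{Amalgamation}
Let $U$ and $W$ be sweeps of $I$ and, for each $t\in I$, let $C_t$ be a continuum spanning $U_t\times W_t$. For all $s\in Y$ and $\eta>0$, there are a sweep $V$ of $I$ and a map $w=(u,v)\maps I\to I^2$ such that
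\begin{enumerate}
\item\label{am.sweeps} $d(uV,U)<\eta$ and $d(vV,W)<\eta$, and
\item\label{am.near} $w[I]\subseteq\bigcup_tN_\eta(C_t)$ and $w[V_s]\subseteq N_\eta(C_s)$.
\end{enumerate}
\end{prp}

\begin{proof}
Let $\delta=\eta/2$ and take $m$ such that $\dH(U_t,U_{t'})<\delta$ and $\dH(W_t,W_{t'})<\delta$ whenever $|t-t'|\leq4/m$. Let $t_i=s$ if $d(s,I_i)\leq1/m$, and otherwise pick any $t_i\in I_i$. Every point of $I_i$ is then at distance at most $2/m$ from $t_i$.

The sets $G_i=N_\delta(C_{t_i})$ are open and connected in $I^2$, and hence path connected. As $|t_i-t_{i+1}|\leq4/m$, Lemma~\ref{Crossing} shows that $G_i$ meets $C_{t_{i+1}}\subseteq G_{i+1}$. So there is a map $w=(u,v)\maps I\to I^2$ such that, for each $i$, the set $w[I_i]$ lies in $G_i$ and contains a point of $C_{t_i}$ on each of the four sides of $U_{t_i}\times W_{t_i}$. It follows that
\[
U_{t_i}\subseteq u[I_i]\subseteq N_\delta(U_{t_i})\qquad\text{and}\qquad W_{t_i}\subseteq v[I_i]\subseteq N_\delta(W_{t_i}).
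\]
Since $d(t,I_i)\leq1/m$ implies $|t-t_i|\leq3/m$, the maps $u$ and $v$ are $(m,\eta)$-tracings of $U$ and $W$. By Lemma~\ref{Sliders}, \ref{am.sweeps} holds for an $(m,O)$-slider $V$ with $s\notin O$. Then $V_s$ is covered by blocks $I_i$ with $t_i=s$, which gives \ref{am.near}.
\end{proof}

\subsection{Generic sweeps}
We can now single out the objects that we are after.

\begin{dfn}
Let $F$ be a sweep of $X$. We call $(X,F)$ \emph{generic} if $X$ is chainable and, for all maps $\pi\maps X\to I$ and $f\maps I\to I$, all sweeps $W$ of $I$, and all $\eps,\eta>0$,
\[
\tag{Lifting}\label{Lifting}d(\pi F,fW)<\eps\quad\Rightarrow\quad\exists\xi\maps X\to I\ \ (d(f\xi,\pi)<\eps\text{ and }d(\xi F,W)<\eta).
\]
\end{dfn}

\begin{thm}\label{Existence}
There is a generic pair $(X,F)$.
\end{thm}

\begin{proof}
Let $Q$ be the Hilbert cube. In the complete metric space of maps $I\to\CC(Q)$, let $\mathcal A$ be the set of sweeps of arcs in $Q$, and let $\mathcal S$ be its closure. Every $F\in\mathcal S$ is a sweep of $F_0$. We show that $(F_0,F)$ is generic for comeagre many $F\in\mathcal S$.

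For each $\lambda>0$, consider those $F\in\mathcal S$ for which some map $Q\to I$ restricts to a non-constant $\lambda$-map on $F_0$. They form an open set containing $\mathcal A$. So $F_0$ is chainable for comeagre many $F$.

Next fix maps $\pi\maps Q\to I$ and $f\maps I\to I$, a sweep $W$ of $I$, and $\eps,\eta>0$. Let $\mathcal O$ be the set of $F\in\mathcal S$ with $d(\pi F,fW)<\eps$. Let $\mathcal G$ be the set of $F\in\mathcal S$ for which some map $\xi\maps Q\to I$ satisfies $|f\xi-\pi|<\eps$ on $F_0$ and $d(\xi F,W)<\eta$. Both sets are open. We claim that $\mathcal O$ lies in the closure of $\mathcal G$, so that $\mathcal O\setminus\mathcal G$ is nowhere dense.

It suffices to approximate a given $F\in\mathcal O\cap\mathcal A$. Write $F=jU$ for an embedding $j\maps I\to Q$ and a sweep $U$ of $I$, and take $\eps'$ with $d(\pi jU,fW)<\eps'<\eps$. By Lemma~\ref{Climbing}, each $U_t\times W_t$ is spanned by a continuum $C_t$ on which $|\pi j(a)-f(b)|<\eps'$. Applying Proposition~\ref{Amalgamation} with a small enough error, we get $V$, $u$ and $v$ such that
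\[
d(\pi ju,fv)<\eps\qquad\text{and}\qquad d(vV,W)<\eta,
\]
and such that $juV$ is as close to $F$ as we like. Let $j'\maps I\to Q$ be an embedding close to $ju$, so that still $d(\pi j',fv)<\eps$. Then $j'V\in\mathcal A$ is close to $F$, and any continuous extension $\xi\maps Q\to I$ of $vj'^{-1}$ witnesses that $j'V\in\mathcal G$. This proves the claim.

Now let $\pi$, $f$ and $W$ range over countable dense sets, and let $\eps$ and $\eta$ range over the positive rationals. By the Baire category theorem, some $F\in\mathcal S$ with $X=F_0$ chainable avoids all the resulting sets $\mathcal O\setminus\mathcal G$. Given arbitrary data as in \eqref{Lifting}, extend $\pi$ to $Q$ and take a rational $\eps'$ with $d(\pi F,fW)<\eps'<\eps$. Choose $\tilde\pi$, $\tilde f$ and $\tilde W$ from the dense sets with
\[
d(\tilde\pi F,\tilde f\tilde W)<\eps',\qquad d(\pi,\tilde\pi)+d(f,\tilde f)<\eps-\eps',\qquad d(W,\tilde W)<\eta/2.
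\]
The map $\xi$ obtained for $\tilde\pi$, $\tilde f$, $\tilde W$, $\eps'$ and a positive rational below $\eta/2$ then witnesses \eqref{Lifting}.
\end{proof}

\section{Continua from generic sweeps}\label{s.Generic}

Throughout this section, $(X,F)$ is generic.

\subsection{Realising patterns}
We will use \eqref{Lifting} only through the following two consequences. The first will give us subcontinua and the second homeomorphisms.

\begin{lemma}\label{RealiseTracing}
Let $\pi\maps X\to I$ be a surjective map, let $u$ be an $(m,\eta)$-tracing of $\pi F$, and let $A\subseteq Y$ be compact. Then there is a map $\xi\maps X\to I$ with $d(u\xi,\pi)<\eta$ such that $\xi[F_t]$ is a nondegenerate subinterval of $(t-2/m,t+2/m)$, for all $t\in A$.
\end{lemma}

\begin{proof}
Lemma~\ref{Sliders} gives an $(m,O)$-slider $V$ with $O\cap A=\emptyset$ and $d(uV,\pi F)<\eta$. By \eqref{Lifting}, there is $\xi$ with $d(u\xi,\pi)<\eta$ and $d(\xi F,V)<1/(2m)$. For $t\in A$, it remains to note that $V_t=[t-1/m,t+1/m]\cap I$ has length at least $1/m$.
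\end{proof}

\begin{lemma}\label{RealiseRelation}
Let $\mu\maps X\to I$ be a surjective map, let $W$ be a sweep of $I$ and, for each $t\in I$, let $C_t$ be a continuum spanning $\mu[F_t]\times W_t$. For all $s\in Y$ and $\lambda>0$, there is a map $\rho\maps X\to I$ such that
\[
d(\rho F,W)<\lambda,\qquad(\mu,\rho)[X]\subseteq\bigcup_tN_\lambda(C_t),\qquad(\mu,\rho)[F_s]\subseteq N_\lambda(C_s).
\]
\end{lemma}

\begin{proof}
Apply Proposition~\ref{Amalgamation} to $U=\mu F$, with $\eta=\lambda/2$, to get $V$ and $w=(u,v)$. By \eqref{Lifting}, there is $\xi\maps X\to I$ with $d(u\xi,\mu)<\lambda/2$ and with $\xi F$ as close to $V$ as we like. We take it so close that $d(v\xi F,vV)<\lambda/2$ and $w\xi[F_s]\subseteq N_{\lambda/2}(C_s)$. Then $\rho=v\xi$ is as required, because $d((\mu,\rho),w\xi)<\lambda/2$.
\end{proof}

\subsection{Subcontinua}
We call the continua $F_t$, for $t\in Y$, the \emph{fibres}.

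\begin{lemma}\label{Disjoint}
The fibres are nondegenerate and pairwise disjoint.
\end{lemma}

\begin{proof}
Given distinct $s,t\in Y$, take any map $\pi$ from $X$ onto $I$ and an $(m,1)$-tracing of $\pi F$ with $4/m<|s-t|$. Then apply Lemma~\ref{RealiseTracing} with $A=\{s,t\}$.
\end{proof}

So we can define $\tau\maps F_Y\to Y$ by letting $\tau(z)=t$ for $z\in F_t$. For each compact $A\subseteq Y$, the restriction of $\tau$ to $F_A$ has a compact graph and is thus continuous.

\begin{lemma}\label{Escape}
Suppose that $a<t<b$ and $[a,b]\subseteq Y$. If a subcontinuum $K$ of $X$ meets $F_t$ then $K\subseteq F_{[a,b]}$ or $F_a\subseteq K$ or $F_b\subseteq K$.
\end{lemma}

\begin{proof}
Otherwise we have $p\in K\setminus F_{[a,b]}$, $p_a\in F_a\setminus K$ and $p_b\in F_b\setminus K$. For small enough $\lambda$, a $\lambda$-map $\pi$ from $X$ onto $I$ satisfies $\pi(p)\notin\pi[F_{[a,b]}]$ and $\pi(p_a),\pi(p_b)\notin\pi[K]$. Take $\eta>0$ such that
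\begin{equation}\label{Far}
\pi(p)\notin N_{2\eta}(\pi[F_{[a,b]}])\qquad\text{and}\qquad\pi(p_a),\pi(p_b)\notin N_{2\eta}(\pi[K]).
\end{equation}
Take an $(m,\eta)$-tracing $u$ of $\pi F$ with $3/m<\min\{t-a,b-t\}$, and let $\xi$ be given by Lemma~\ref{RealiseTracing} for $A=\{t\}$.

If $\xi(p)$ were in a block $I_i$ containing some $s\in[a,b]$, we would have $\pi(p)\in N_\eta(u[I_i])\subseteq N_{2\eta}(\pi[F_s])$, contrary to \eqref{Far}. So $\xi(p)$ is in no block meeting $[a,b]$, and by symmetry we may assume that $\xi(p)<a$. Let $I_i$ be a block containing $a$. Then $\xi(p)$ lies to the left of $I_i$. For $z\in K\cap F_t$, the point $\xi(z)>t-2/m>a+1/m$ lies to the right of $I_i$. As $K$ is connected, $I_i\subseteq\xi[K]$. Hence
\[
\pi(p_a)\in\pi[F_a]\subseteq N_\eta(u[I_i])\subseteq N_\eta(u\xi[K])\subseteq N_{2\eta}(\pi[K]),
\]
again contradicting \eqref{Far}.
\end{proof}

\begin{lemma}\label{Folding}
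Every subcontinuum $H$ of $X$ which contains no fibre is indecomposable.
\end{lemma}

\begin{proof}
Suppose that $H=K\cup M$ for subcontinua $K$ and $M$, with $p\in K\setminus M$ and $q\in M\setminus K$. Note that $K\cap M\neq\emptyset$. The function $t\mapsto\max_{z\in F_t}d(z,H)$ is continuous and positive on $I$. Take $\lambda>0$ below its minimum and below $d(p,M)$ and $d(q,K)$. Let $\pi$ be a $\lambda$-map from $X$ onto $I$ and let $U=\pi F$. Then no $U_t$ is contained in $\pi[H]$, while $\pi(p)\notin\pi[M]$ and $\pi(q)\notin\pi[K]$. The intervals $\pi[K]$ and $\pi[M]$ overlap so, after replacing $\pi$ by $1-\pi$ if necessary, we can choose $\alpha,\alpha',\beta',\beta$ with
\[
\pi(p)<\alpha<\alpha'<\min\pi[M]\leq\max\pi[K]<\beta'<\beta<\pi(q).
\]
Let $\eta>0$ be smaller than the gap in each of these strict inequalities, and take $m$ as in Observation~\ref{TracingsExist}.

We construct a tracing which folds whenever it crosses $[\alpha,\beta]$. As $[\alpha,\beta]\subseteq\pi[H]$, we can pick $c_i\in U_{i/m}\setminus[\alpha,\beta]$, for $0\leq i\leq m$. On the block $I_i$, let $u$ run linearly from $c_{i-1}$ to $\min U_{I_i}$, then to $\max U_{I_i}$, and then to $c_i$. If $U_{I_i}\supseteq[\alpha,\beta]$ then none of these four values lies in $(\alpha,\beta)$, so each of the three legs either avoids $(\alpha,\beta)$ or crosses $[\alpha,\beta]$ completely. We replace each such crossing by the zigzag
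\[
\alpha\to\beta'\to\alpha'\to\beta
\]
or by its reverse, as appropriate. We still have $u[I_i]=U_{I_i}$, so $u$ is an $(m,\eta)$-tracing of $U$. By Lemma~\ref{RealiseTracing}, there is $\xi$ with $d(u\xi,\pi)<\eta$. Hence
\[
u\xi(p)<\alpha,\qquad u\xi(q)>\beta,\qquad u\xi[K]\subseteq[0,\beta'),\qquad u\xi[M]\subseteq(\alpha',1].
\]

Travelling in $I$ from $\xi(p)$ to $\xi(q)$, consider the first point where $u=\beta$ and the last point before it where $u=\alpha$. The segment between them has image $[\alpha,\beta]$, so it contains no point $i/m$. It thus lies in a single block and is one of our zigzags. Therefore, on the way from $\xi(p)$ to $\xi(q)$, we meet a point $y$ with $u(y)=\beta'$ and later a point $y'$ with $u(y')=\alpha'$. The interval $\xi[K]$ contains $\xi(p)$ but not $y$, and the interval $\xi[M]$ contains $\xi(q)$ but not $y'$. So these intervals are disjoint, contradicting $K\cap M\neq\emptyset$.
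\end{proof}

These lemmas combine to give a complete description of the subcontinua of $X$.

\begin{thm}\label{Structure}
Let $(X,F)$ be generic.
\begin{enumerate}
\item\label{st.indec} $X$ is indecomposable, $F_L$ is a composant for each line $L$, and $F_Y\neq X$.
\item\label{st.fibres} The fibres are pairwise disjoint pseudo-arcs.
\item\label{st.dec} The decomposable subcontinua of $X$ are exactly the sets $F_J$, where $J$ is a nondegenerate compact interval in $Y$.
\item\label{st.end} Every point of $X\setminus F_Y$ is an end point of $X$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $K$ be a proper subcontinuum meeting $F_t$, where $t$ lies in the line $L$. We claim that either $K\subseteq F_t$ or $K=F_J$ for a nondegenerate compact interval $J\subseteq L$. As $F_s$ converges to $X$ when $s$ tends to either end of $L$, there are $a<t<b$ in $L$ such that $K$ contains neither $F_a$ nor $F_b$. By Lemma~\ref{Escape}, $K\subseteq F_{[a,b]}$, so $J=\tau[K]$ is a compact interval. Suppose that $J$ is nondegenerate and take $s\in J$. For all small $\delta>0$ we have $K\nsubseteq F_{[s-\delta,s+\delta]}$, so $K$ contains $F_{s-\delta}$ or $F_{s+\delta}$, by Lemma~\ref{Escape} again. Letting $\delta\to0$, we get $F_s\subseteq K$. Thus $K=F_J$, proving the claim.

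\ref{st.indec}: For each compact interval $J\subseteq Y$, the continuum $F_J$ is proper, by Lemma~\ref{Disjoint}. Together with the claim, this shows that $F_L$ is the composant of each of its points. Suppose $X$ were the union of two proper subcontinua. One of them would meet $F_L$ and hence lie in it, and then so would the other. By the claim, $X$ would lie in a single $F_J$, which is impossible. So $X$ is indecomposable. It has uncountably many composants and $Y$ has only countably many lines, so $F_Y\neq X$.

\ref{st.fibres}: By Lemmas~\ref{Disjoint} and~\ref{Folding}, every proper subcontinuum of a fibre $F_t$ is indecomposable. Suppose that $F_t=K\cup M$ for proper subcontinua $K$ and $M$ of $F_t$, and take a continuum $M'$ with $M\subsetneq M'\subsetneq F_t$. Then $M'\cap K$ is a continuum, by Theorem~\ref{Classical}\ref{cl.sub}, and it differs from $M'$ because $M\nsubseteq K$. So $M'=M\cup(M'\cap K)$ is decomposable, a contradiction. Thus $F_t$ is hereditarily indecomposable. Being nondegenerate and hence chainable, it is a pseudo-arc.

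\ref{st.dec}: Splitting $J$ into two intervals decomposes $F_J$. By the claim, any other subcontinuum is equal to $X$, contained in a fibre, or disjoint from $F_Y$. It is then indecomposable, by \ref{st.indec}, \ref{st.fibres} or Lemma~\ref{Folding} respectively.

\ref{st.end}: The union of two incomparable subcontinua containing $x$ is decomposable, so its existence implies $x\in F_Y$, by \ref{st.dec}.
\end{proof}

\subsection{Homeomorphisms}
We now come to the main result of the theory.

\begin{thm}\label{Extension}
Let $(X,F)$ and $(X',F')$ be generic, and suppose that either
\begin{enumerate}[label=\upshape(\alph*)]
\item\label{case.a} $K=F_s$ and $K'=F'_s$, for some $s\in Y$, or
\item\label{case.b} $K=\{x\}$ and $K'=\{x'\}$, for some $x\in X\setminus F_Y$ and $x'\in X'\setminus F'_Y$.
\end{enumerate}
Then every homeomorphism $e\maps K\to K'$ extends to an isomorphism from $(X,F)$ to $(X',F')$.
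\end{thm}

We will obtain the graph of the isomorphism as the intersection of a decreasing sequence of relations. Fix data as in the theorem. We call a pair of maps $\pi\maps X\to I$ and $\pi'\maps X'\to I$ an \emph{$\eps$-match} if
\[
\tag{Match}d(\pi F,\pi'F')<\eps\qquad\text{and}\qquad d(\pi|_K,\pi'e)<\eps
\]
and if, in case \ref{case.b}, we also have $\pi(x)=\pi'(x')=0$. The corresponding relation is
\[
R(\pi,\pi',\eps)=\{(z,z')\in X\times X':|\pi(z)-\pi'(z')|\leq2\eps\}.
\]

\begin{lemma}\label{Step}
For every $\eps$-match $(\pi,\pi')$ and every $\eta>0$, there are $\delta>0$ and a $\delta$-match $(\rho,\rho')$ such that $R(\rho,\rho',\delta)\subseteq R(\pi,\pi',\eps)$ and
\[
(z_1,z'),(z_2,z')\in R(\rho,\rho',\delta)\qquad\Rightarrow\qquad d(z_1,z_2)<\eta.
\]
\end{lemma}

\begin{proof}
Let $\gamma=\eps/10$. By Lemma~\ref{Factor}, there are an $\eta$-map $\rho$ from $X$ onto $I$ and a map $f\maps I\to I$ with $d(f\rho,\pi)<\gamma$. In case \ref{case.b}, the point $x$ is an end point, so Theorem~\ref{Classical}\ref{cl.end} lets us also require $\rho(x)=0$ and $f(0)=0$. Let $W=\rho F$ and take $\delta>0$ such that
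\begin{align}
|\rho(z_1)-\rho(z_2)|\leq4\delta\quad&\Rightarrow\quad d(z_1,z_2)<\eta,\label{RhoFine}\\
|b-b'|\leq2\delta\quad&\Rightarrow\quad|f(b)-f(b')|<\gamma.\label{fModulus}
\end{align}
It suffices to find $\rho'$ such that $(\rho,\rho')$ is a $\delta$-match and
\begin{equation}\label{Goal}
d(f\rho',\pi')<\eps+6\gamma.
\end{equation}
Indeed, the implication in the statement then follows from \eqref{RhoFine}, while every $(z,z')\in R(\rho,\rho',\delta)$ satisfies
\[
|\pi(z)-\pi'(z')|\leq|\pi(z)-f\rho(z)|+|f\rho(z)-f\rho'(z')|+|f\rho'(z')-\pi'(z')|<\eps+8\gamma<2\eps.
\]

Using Lemma~\ref{Factor} again, take a map $\mu$ from $X'$ onto $I$ and a map $g\maps I\to I$ with $d(g\mu,\pi')<\gamma$, subject to the following extra conditions. In case \ref{case.a}, we extend $\rho e^{-1}$ to a map $\theta\maps X'\to I$ and require that $d(r\mu,\theta)<\delta/4$ for some map $r\maps I\to I$. In case \ref{case.b}, we require that $\mu^{-1}(0)=\{x'\}$ and $g(0)=0$.

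Let $U=\mu F'$, so that $d(gU,fW)<\eps+2\gamma$. By Lemma~\ref{Climbing}, each $U_t\times W_t$ is spanned by a continuum $C_t$ contained in the open set
\[
\Omega=\{(a,b)\in I^2:|g(a)-f(b)|<\eps+3\gamma\}.
\]
We will make a particular choice of some of these continua and then apply Lemma~\ref{RealiseRelation} to $(X',F')$ and $\mu$, with a small $\lambda$ (and with any $s\in Y$ in case \ref{case.b}). We always take $\lambda<\delta/2$ so small that $|g(a)-f(b)|<\eps+4\gamma$ on $N_\lambda(\Omega)$. The resulting map $\rho'\maps X'\to I$ then satisfies
\begin{equation}\label{Common}
d(\rho'F',W)<\delta/2\qquad\text{and}\qquad d(f\rho',\pi')<\eps+5\gamma.
\end{equation}

\emph{Case \ref{case.a}.} We choose
\[
C_s=\{(a,b)\in U_s\times W_s:|r(a)-b|\leq\delta/2\}.
\]
This compact set contains $(\mu,\theta)[K']$, so it projects onto both $\mu[K']=U_s$ and $\theta[K']=W_s$. Its vertical sections are intervals, so it is a continuum. To see that it lies in $\Omega$, take $(a,b)\in C_s$ and write $a=\mu e(z)$ with $z\in K$. Then $|\rho(z)-b|=|\theta e(z)-b|<\delta$ and hence, by \eqref{fModulus},
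\begin{align*}
|g(a)-f(b)|&\leq|g(a)-\pi'e(z)|+|\pi'e(z)-\pi(z)|+|\pi(z)-f\rho(z)|+|f\rho(z)-f(b)|\\
&<\eps+3\gamma.
\end{align*}
Take $\lambda$ so small that also $|r(a)-b|<3\delta/4$ on $N_\lambda(C_s)$. On $K'$ we then have $|\rho'-r\mu|<3\delta/4$ and so $|\rho'-\theta|<\delta$. This means that $d(\rho|_K,\rho'e)<\delta$. By \eqref{Common}, $(\rho,\rho')$ is a $\delta$-match satisfying \eqref{Goal}.

\emph{Case \ref{case.b}.} Both $g$ and $f$ attain their minima at $0$, and $U_0=W_0=I$. So Lemma~\ref{Climbing} gives a path $(\alpha,\beta)\maps I\to\Omega$ which starts at $(0,0)$ and whose image $C$ spans $I\times I$. Replacing $\alpha(y)$ by $\max\{\alpha(y),cy\}$ for a small $c>0$, we may assume that $C$ meets $\{0\}\times I$ only at $(0,0)$. Take $\nu>0$ such that
\[
N_{2\nu}(C)\subseteq\Omega\qquad\text{and}\qquad N_{2\nu}(C)\cap(\{0\}\times[\delta/2,1])=\emptyset.
\]
The set $O=\{t\in I:\dH(U_t,I)<\nu\text{ and }\dH(W_t,I)<\nu\}$ is an open neighbourhood of $B$. For $t\in O$ we choose $C_t\subseteq N_\nu(C)$, as Lemma~\ref{Crossing} allows. The set $F'_{I\setminus O}$ is compact and is contained in $F'_Y$, so it misses $x'$. Hence $\mu\geq\nu'$ on this set, for some $\nu'>0$, and so $C_t\subseteq[\nu',1]\times I$ for all $t\notin O$.

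Take $\lambda$ so small that also $\lambda<\min\{\nu,\nu'\}$. The point $(\mu,\rho')(x')=(0,\rho'(x'))$ lies in some $N_\lambda(C_t)$, necessarily with $t\in O$. It thus lies in $N_{2\nu}(C)$, which forces $\rho'(x')<\delta/2$. Finally, replace $\rho'$ by $\max\{\rho'-\rho'(x'),0\}$. This changes $\rho'$ by less than $\delta/2$ and makes it vanish at $x'$. By \eqref{Common} and \eqref{fModulus}, $(\rho,\rho')$ is now a $\delta$-match satisfying \eqref{Goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Extension}]
The two zero maps form a $1$-match. Starting from there, apply Lemma~\ref{Step} repeatedly, with $\eta=1/n$ at the $n$th step, exchanging the roles of $X$ and $X'$ each time. This gives closed relations $R_1\supseteq R_2\supseteq\cdots$ whose intersection $R$ relates each point of either space to at most one point of the other.

By the definition of a match, each $R_n$ contains the graph of $e$, and each $R_n\cap(F_t\times F'_t)$ projects onto both $F_t$ and $F'_t$. By compactness, $R$ has the same properties. Taking $t=0$, we see that $R$ is the graph of a bijection $h\maps X\to X'$, which is a homeomorphism because $R$ is closed. It follows that $h$ is an isomorphism extending $e$.
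\end{proof}

In particular, all generic pairs are isomorphic. We can also move fibres around.

\begin{cor}\label{Transitive}
Let $(X,F)$ be generic.
\begin{enumerate}
\item\label{tr.off} For all $x,x'\in X\setminus F_Y$, some homeomorphism of $X$ takes $x$ to $x'$ and maps each fibre onto itself.
\item\label{tr.on} Let $\sigma$ be a homeomorphism of $Y$ and let $s\in Y$. For all $z\in F_s$ and $z'\in F_{\sigma(s)}$, some homeomorphism of $X$ takes $z$ to $z'$ and maps $F_t$ onto $F_{\sigma(t)}$, for all $t\in Y$.
\end{enumerate}
\end{cor}

\begin{proof}
Part \ref{tr.off} is case \ref{case.b} of Theorem~\ref{Extension}. For \ref{tr.on}, extend $\sigma$ by the identity on $B$ to a bijection of $I$, which need not be continuous. If $t_n\in Y$ and $d(t_n,B)\to0$ then $d(\sigma(t_n),B)\to0$, since $\sigma^{-1}$ takes compact subsets of $Y$ to compact subsets of $Y$. It follows that, for every sweep $G$, the function $G\circ\sigma$ is continuous and hence again a sweep. The same holds for $\sigma^{-1}$. Reparametrising by $\sigma$ preserves uniform distances, so \eqref{Lifting} for $F\circ\sigma$ and $W$ follows from \eqref{Lifting} for $F$ and $W\circ\sigma^{-1}$. Thus $(X,F\circ\sigma)$ is generic.

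As $F_s$ and $F_{\sigma(s)}$ are pseudo-arcs, Theorem~\ref{Classical}\ref{cl.pseudo} gives a homeomorphism between them taking $z$ to $z'$. By case \ref{case.a} of Theorem~\ref{Extension}, it extends to an isomorphism from $(X,F)$ to $(X,F\circ\sigma)$.
\end{proof}

\section{Examples}\label{s.Examples}

We now let $Y$ vary. To obtain more than two orbits, we also shrink some fibres to points, as is done with the end fibres of the arc of pseudo-arcs in \cite{BPV}.

\subsection{Counting orbits}
Let $Y\subseteq(0,1)$ be open and non-empty, let $(X,F)$ be generic for $Y$, and let $D\subseteq Y$ be compact, possibly empty. We let
\[
p\maps X\to X_{Y,D}
\]
be the quotient map which shrinks each fibre $F_t$ with $t\in D$ to a point. We denote by $\Homeo(Y,D)$ the group of homeomorphisms $\sigma$ of $Y$ with $\sigma[D]=D$.

\begin{thm}\label{Orbits}
The space $X_{Y,D}$ is an indecomposable chainable continuum. Its orbits are $p[X\setminus F_Y]$ and the sets $p[F_A]$, where $A$ is an orbit of $\Homeo(Y,D)$ in $Y$. Moreover, if $X_{Y,D}$ is homeomorphic to $X_{Y',D'}$ then some homeomorphism from $Y$ to $Y'$ takes $D$ onto $D'$.
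\end{thm}

\begin{proof}
As $\tau$ is continuous on the compact set $F_D$, the equivalence relation defining $p$ is closed. So $X_{Y,D}$ is a nondegenerate metrisable continuum and $p$ is monotone. By Theorem~\ref{Classical}\ref{cl.sub}, $X_{Y,D}$ is chainable. The preimage under $p$ of a decomposable subcontinuum is a decomposable subcontinuum. By Theorem~\ref{Structure}, $X_{Y,D}$ is therefore indecomposable, and its decomposable subcontinua are all of the form $p[F_J]$, for nondegenerate compact intervals $J\subseteq Y$. Conversely, each such $p[F_J]$ is decomposable, since distinct fibres have disjoint images.

We have $p[F_J]\cap p[F_{J'}]=p[F_{J\cap J'}]$. So the sets $p[F_t]$, for $t\in Y$, are exactly the minimal non-empty sets which are intersections of two decomposable subcontinua. Any homeomorphism $h\maps X_{Y,D}\to X_{Y',D'}$ thus induces a bijection $\sigma\maps Y\to Y'$ with
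\[
h[p[F_t]]=p'[F'_{\sigma(t)}]\qquad\text{for all }t\in Y.
\]
Both $\sigma$ and $\sigma^{-1}$ take compact intervals onto compact intervals, because $h$ and $h^{-1}$ preserve decomposability. Hence $\sigma$ takes lines onto lines and preserves betweenness on each line, so it is a homeomorphism. Also $\sigma[D]=D'$, since $p[F_t]$ is a singleton precisely when $t\in D$. This proves the last statement. Taking $(Y',D')=(Y,D)$, it also shows that each of the listed sets is invariant under all homeomorphisms of $X_{Y,D}$.

On the other hand, the homeomorphisms given by Corollary~\ref{Transitive}, with $\sigma\in\Homeo(Y,D)$ in part \ref{tr.on}, permute the fibres that are being shrunk. They therefore descend to $X_{Y,D}$, and they show that each of the listed sets lies in a single orbit. Finally, $p[X\setminus F_Y]$ is non-empty by Theorem~\ref{Structure}\ref{st.indec}.
\end{proof}

Theorem~\ref{Main} follows from the two corollaries below.

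\subsection{Finitely many orbits}

\begin{cor}\label{Finite}
For all integers $n\geq2$ and $k\geq1$, there is an indecomposable chainable continuum $X_{n,k}$ with exactly $n$ orbits. For fixed $n$, these continua are pairwise non-homeomorphic.
\end{cor}

\begin{proof}
Let $Y$ consist of $k$ lines, let $D$ consist of $n-2$ points from each line, and let $X_{n,k}=X_{Y,D}$. On each line, the points of $D$ and the complementary open intervals form a row of $2n-3$ cells. The group $\Homeo(Y,D)$ can permute the lines arbitrarily, reverse a line, and move any point of a cell to any other point of that cell. It preserves the position of a cell in its row, up to reversal. So it has $n-1$ orbits in $Y$. By Theorem~\ref{Orbits}, $X_{n,k}$ has $n$ orbits and determines $k$.
\end{proof}

For $n=2$ nothing is shrunk. The two orbits of $X_{2,k}$ are then the union of its $k$ composants $F_L$ and the union of all its other composants, and $X_{2,1}$ is the continuum described in the introduction.

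\subsection{Countably many orbits}

\begin{cor}
There are $2^{\aleph_0}$ pairwise non-homeomorphic indecomposable chainable continua with exactly $\aleph_0$ orbits.
\end{cor}

\begin{proof}
Let $Y=(0,1)$, which we identify with $\mathbb R$. For each set $S$ of positive integers, let $D_S=\{0\}\cup\bigcup_{n\geq1}J_n$, where $J_n\subseteq(1/(n+1),1/n)$ is a nondegenerate compact interval if $n\in S$ and a singleton otherwise. The component $\{0\}$ is the only one at which other components accumulate, and it is the leftmost one. So any homeomorphism of $\mathbb R$ taking $D_S$ onto $D_{S'}$ is increasing, fixes $0$, and takes $J_n$ onto $J'_n$ for every $n$. In particular, it exists only if $S=S'$. It also follows that the orbits of $\Homeo(Y,D_S)$ are the singletons in the countably infinite boundary of $D_S$ and the components of the complement of that boundary. Now apply Theorem~\ref{Orbits}.
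\end{proof}

\section{Concluding remarks}\label{s.Concluding}

\subsection{Classification}
In contrast with Bing's theorem for one orbit, no finite list can contain all chainable continua with two orbits. Our construction yields only countably many of them, however, namely one for each possible number of lines. We do not know whether there are uncountably many, nor whether an indecomposable one can have no end points.

\subsection{Hereditary indecomposability}
In our examples, the special composants are recognised by their decomposable subcontinua. Some such feature is unavoidable, as the only hereditarily indecomposable chainable continuum is the pseudo-arc. In particular, our results do not address Boro\'nski's question of whether a hereditarily indecomposable continuum must have either one or infinitely many orbits (see \cite[Question~2]{BPSS}). To apply sweeps there, one would have to replace arcs by more general graphs, and hence find a substitute for the crossing argument in Lemma~\ref{Crossing}.

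\end{document}
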